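\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Irr}{\mathcal{I}}

\begin{document}

\title[A sharp condition for Lyapunov-irregularity]{A Sharp Regularity Condition for the Nonexistence of Lyapunov Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lyapunov Exponents; Cocycles; Specification Property; Modulus of Continuity; Topological Pressure}
\subjclass[2020]{37H15; 37D20; 37D25; 37D35; 37C50}

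\begin{abstract}
Tian proved that a H\"older cocycle over a system with exponential specification has a residual set of irregular points, unless all ergodic measures have the same Lyapunov spectrum. We determine exactly how much regularity this dichotomy needs. Let $\omega$ be the modulus of continuity of the cocycle and $\rho$ the rate of shadowing in the specification property. If $\sum_n n^{-2}|\log\omega(\rho(n))|=\infty$, the dichotomy holds, and in its irregular case the irregular set also has full Bowen entropy and full topological pressure in every nonempty open set. The latter conclusion is new for H\"older cocycles as well. Whenever the series converges, we construct a counterexample over a full shift. In particular, specification alone is not enough even for Lipschitz cocycles, which answers a question of Tian.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lyapunov Exponents}

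Throughout, $f$ is a homeomorphism of a compact metric space $(X,d)$ and $A:X\to GL(m,\R)$ is continuous. We write $A(x,0)=\Id$ and, for $n>0$,
$$A(x,n)=A(f^{n-1}x)\cdots A(fx)A(x),\qquad A(x,-n)=A(f^{-n}x,n)^{-1}.$$
For an invertible matrix $M$ with singular values $\sigma_1\ge\dots\ge\sigma_m$, put
$$\kappa(M)=(\log\sigma_1,\dots,\log\sigma_m)\in\R^m.$$

\begin{Def}\label{def-reg}
A point $x$ is (forward) \emph{regular} if $\frac1n\kappa(A(x,n))$ converges as $n\to+\infty$. The set of all other points is the \emph{irregular set} $\Irr(A,f)$.
\end{Def}

This is the classical forward regularity of Lyapunov. If $\mu$ is an ergodic invariant probability measure, Oseledets' theorem says that $\mu$-almost every point is regular, with a limit
$$\chi(\mu)=(\chi_1(\mu),\dots,\chi_m(\mu))$$
that does not depend on the point. We call $\chi(\mu)$ the \emph{Lyapunov spectrum} of $\mu$. Thus no invariant measure sees $\Irr(A,f)$.

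Topologically, the set can be large. Tian \cite{T1} showed that if $f$ has exponential specification, $A$ is H\"older and two ergodic measures have different spectra, then $\Irr(A,f)$ is residual (see Remark \ref{rem-def} about the definition used there). The published abstract of \cite{T1} asks whether ordinary specification would suffice. For H\"older cocycles over mixing hyperbolic sets whose top exponent depends on the measure, Tian \cite{T2} then proved that the points without a top exponent have full packing entropy. He obtained full Bowen entropy provided that the measure of maximal entropy does not minimize the top exponent. For Birkhoff averages, full entropy and pressure are known from \cite{BS,Th}.

Further results concern distributional chaos \cite{CT}, minimal base maps \cite{CV} and locally constant cocycles \cite{FV}. Bochi, Pesin and Sarig \cite{BPS} studied the smaller set of two-sided Lyapunov--Perron regular points. For H\"older cocycles over hyperbolic systems, they showed that it is meager unless every point is regular with the same spectrum. For continuous cocycles over such systems, it is meager unless all \emph{periodic} orbits have the same spectrum.

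The H\"older results rest on Kalinin's estimates \cite{Kal}. Bochi \cite{Bo2} showed that Kalinin's periodic approximation theorem fails for continuous cocycles, while \cite{BLR} recovers it when continuous holonomies exist. We know of no earlier result that locates the boundary between the H\"older and the continuous behavior.

\subsection{Results}

A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,1]$ with $\omega(0+)=0$. We say that $A$ is \emph{$\omega$-continuous} if, for some $L$,
$$\|A(x)-A(y)\|\le L\,\omega(d(x,y))\qquad\text{for all }x\ne y.$$
A \emph{rate} is a nonincreasing sequence $\rho(0),\rho(1),\dots$ of positive numbers tending to $0$. Specification with rate $\rho$ is defined in Section \ref{s-spec}; exponential specification implies it with $\rho(n)=e^{-\lambda n}$ for some $\lambda>0$. Our condition is
\begin{equation}\label{D}\tag{D}
\sum_{n\ge1}\frac{g(n)}{n^2}=\infty,\qquad\text{where } g(n):=|\log\omega(\rho(n))|.
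\end{equation}
We denote by $P(Z,\varphi)$ the topological pressure of $\varphi$ on a set $Z$, so that $P(Z,0)$ is the Bowen entropy of $Z$.

\begin{Thm}\label{thm-main}
Suppose that $f$ has specification with rate $\rho$, that $A$ is $\omega$-continuous, and that \eqref{D} holds.
\begin{enumerate}
\item For every $x$ in a residual subset of $X$, the spectrum of each ergodic measure is a limit point of the sequence $\frac1n\kappa(A(x,n))$.
\item Either all ergodic measures have the same Lyapunov spectrum, or $\Irr(A,f)$ is residual and
$$P(\Irr(A,f)\cap U,\varphi)=P(X,\varphi)$$
for every nonempty open $U\subseteq X$ and every continuous $\varphi:X\to\R$. In the second case $\Irr(A,f)\cap U$ has Bowen entropy $h_{top}(f)$.
\end{enumerate}
\end{Thm}

The theorem fails for every pair $(\rho,\omega)$ that violates \eqref{D}.

\begin{Thm}\label{thm-sharp}
Let $\rho$ and $\omega$ satisfy $\sum_n g(n)/n^2<\infty$. Let $f$ be the two-sided full shift $X$ on four symbols, with the metric $d(x,y)=\rho(\min\{|i|:x_i\ne y_i\})$. Then $f$ has specification with rate $\rho$. Moreover, there are an $\omega$-continuous $A:X\to SL(2,\R)$ and a closed invariant nowhere dense set $\Lambda$ of zero entropy such that:
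\begin{enumerate}
\item some ergodic measure on $\Lambda$ has a positive top exponent;
\item $\frac1n\log\|A(x,n)\|\to0$ as $n\to\pm\infty$ for every $x\notin\Lambda$.
\end{enumerate}
So two ergodic measures have different spectra, and yet $\Irr(A,f)$ is nowhere dense and has zero entropy.
\end{Thm}

\begin{Rem}
For exponential specification, \eqref{D} is equivalent to
\begin{equation}\label{int}
\int_1^\infty\frac{|\log\omega(e^{-t})|}{t^2}\,dt=\infty .
\end{equation}
This holds for H\"older moduli and for some that are weaker than all of them. For example, let $\omega(e^{-t})=\exp(-t/(\log t)^\beta)$ for large $t$, with $\beta>0$. Then the dichotomy is true for $\beta\le1$ and false for $\beta>1$.

For Lipschitz cocycles, the subexponential rate $e^{-n/\log n}$ is sufficient and the rate $e^{-n/(\log n)^2}$ is not. In particular, the question of \cite{T1} has a negative answer. Theorem \ref{thm-sharp} also shows that, in the result of \cite{BPS} on continuous cocycles, periodic orbits cannot be replaced by ergodic measures.
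\end{Rem}

\begin{Rem}\label{rem-def}
Let $MLI(A,f)$ be the set where $\frac1n\log\|A(x,n)\|$ diverges. Let $LI(A,f)$ be the set where $\frac1n\log\|A(x,n)v\|$ diverges for some $v\neq0$. Then
$$MLI(A,f)\subseteq LI(A,f)\subseteq\Irr(A,f),$$
and the three sets coincide for $SL(2,\R)$-cocycles.

The arXiv version of \cite{T1} words its theorem for $LI(A,f)$. Its argument proves that $MLI(\wedge^iA,f)$ is residual for some $i$, which is a statement about $\Irr(A,f)$. The last step, from there to $LI(A,f)$, is not valid: the statement for $LI(A,f)$ is false by Example \ref{ex-LI}. This is why we use Definition \ref{def-reg}.

Theorem \ref{thm-main}(1) shows, under \eqref{D}, that $MLI(\wedge^iA,f)$ is residual whenever $\chi_1+\dots+\chi_i$ depends on the measure. In particular, $LI(A,f)$ is residual whenever $\chi_1$ does. For $SL(2,\R)$-cocycles, part (2) removes the extra hypothesis of \cite{T2}. In general one has to use the whole spectrum to get full Bowen entropy, as Example \ref{ex-MLI} shows.
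\end{Rem}

For derivative cocycles we obtain the following.

\begin{Thm}\label{thm-diffeo}
Let $f$ be a $C^1$ diffeomorphism of a compact Riemannian manifold whose derivative has a modulus of continuity satisfying \eqref{int}. Let $X$ be a topologically mixing locally maximal hyperbolic set. Then both conclusions of Theorem \ref{thm-main} hold for the cocycle $Df$ over $f|_X$.
\end{Thm}

Two observations drive the proof of Theorem \ref{thm-main}. Condition \eqref{D} forces the Lyapunov metric of any ergodic measure to be well controlled at infinitely many time scales, though perhaps not at all scales (Lemma \ref{lem-exc}). And a regular point must display its spectrum on every time window $[\ell n,(\ell+1)n]$ with $n$ large (Lemma \ref{lem-window}). Hence a few such windows, occupying a small fraction of time, are enough to destroy regularity.

\section{Specification, Pressure and Lyapunov Metric}

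\subsection{Specification with a Rate}\label{s-spec}

\begin{Def}\label{def-spec}
The map $f$ has \emph{specification with rate $\rho$} if for every $\delta>0$ there is $N(\delta)\in\N$ with the following property. Given points $x_1,\dots,x_k$ and integers $a_1\le b_1<\dots<a_k\le b_k$ with $a_{j+1}-b_j\ge N(\delta)$, some $y\in X$ satisfies
$$d(f^iy,f^{i-a_j}x_j)\le\min\big\{\delta,\ \rho(\min\{i-a_j,b_j-i\})\big\}\qquad(a_j\le i\le b_j,\ 1\le j\le k).$$
We then say that $y$ \emph{follows $x_j$ on $[a_j,b_j]$}.
\end{Def}

By compactness, the same is true for infinitely many intervals. Exponential specification \cite{T1} asks for the bound $\delta e^{-\lambda\min\{i-a_j,b_j-i\}}$. It holds on topologically mixing locally maximal hyperbolic sets \cite[Section 2.1]{T1}.

\subsection{Topological Pressure}

Write $S_n\varphi=\sum_{i<n}\varphi\circ f^i$ and $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$. Let $B_n(z,\delta)$ be the open $d_n$-ball. For $Z\subseteq X$ set
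$$M(Z,s,\delta)=\lim_{n_0\to\infty}\inf\sum_i e^{-sn_i+S_{n_i}\varphi(z_i)},$$
where the infimum is over countable covers of $Z$ by balls $B_{n_i}(z_i,\delta)$ with $n_i\ge n_0$. Then
$$P(Z,\varphi)=\lim_{\delta\to0}\inf\{s:M(Z,s,\delta)=0\}.$$
This is monotone in $Z$, and $P(X,\varphi)$ is the usual pressure defined by separated sets \cite[Section 11]{Pe}.

\subsection{Lyapunov Exponents and Lyapunov Metric}

We use the maximum norm $|\cdot|$ for spectra and the Euclidean norm $\|\cdot\|$ otherwise. Put $\|M\|_\pm=\max\{\|M\|,\|M^{-1}\|\}$ and $K=\max_x\|A(x)\|_\pm$, so that $|\chi(\mu)|\le\log K$. Recall that $\log\|\wedge^kM\|$ is the sum of the first $k$ entries of $\kappa(M)$, and that
\begin{equation}\label{kappa}
|\kappa(PMQ)-\kappa(M)|\le\log\|P\|_\pm+\log\|Q\|_\pm .
\end{equation}
We need two classical results.

\smallskip
\noindent{\bf Oseledets--Pesin reduction} \cite[Theorem 3.5.5]{BP}. \emph{Let $\mu$ be ergodic and $\eta>0$. There is a measurable $C:X\to GL(m,\R)$ such that $B(x)=C(fx)^{-1}A(x)C(x)$ is block diagonal for $\mu$-a.e.\ $x$. There is one block for each distinct exponent $\xi$ of $\mu$; its size is the multiplicity of $\xi$, and its singular values lie in $[e^{\xi-\eta},e^{\xi+\eta}]$.}

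\smallskip
\noindent{\bf Oseledets' theorem for one orbit} \cite[Proposition 1.3]{Ru}. \emph{Suppose that $\frac1n\kappa(A(x,n))\to(\chi_1,\dots,\chi_m)$. Then $\lim\frac1n\log\|A(x,n)v\|$ exists for every $v\neq0$, and there is a basis $v_1,\dots,v_m$ for which these limits are $\chi_1,\dots,\chi_m$.}

\section{Singular Value Estimates and the Size of the Irregular Set}

\subsection{Estimates along Shadowing Orbits}

The first lemma is the source of condition \eqref{D}.

\begin{Lem}\label{lem-exc}
Let $\mu$ be invariant, and let $\theta:X\to[0,\infty)$ be measurable with $\theta\circ f\le\theta+c$ a.e., for some $c>0$. Let $h:\N\to[0,\infty)$ be nondecreasing with $\sum h(N)/N^2=\infty$. Then for every $\ell\in\N$,
$$\limsup_{N\to\infty}\ \mu\{x:\theta(f^ix)\le h(N)\text{ for }0\le i\le\ell N\}=1 .$$
\end{Lem}

\begin{proof}
Dividing $\theta$ and $h$ by $c$, we may assume $c=1$. For integers $t\ge1$ put
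$$q_t=\mu\{t-1<\theta\le t\},\qquad N_t=\min\{N\ge1:h(N)\ge t\}.$$
Since $h$ is unbounded and finite, $N_t$ is defined and tends to infinity. We have
$$\sum_{t\ge1}\frac1{N_t}=\sum_{t\ge1}\sum_{N\ge N_t}\frac1{N(N+1)}=\sum_{N\ge1}\frac{\lfloor h(N)\rfloor}{N(N+1)}=\infty .$$
As $\sum q_t\le1$, it follows that $\liminf_t N_tq_t=0$.

Suppose that $\theta(f^ix)>t$ for some $0\le i\le\ell N_t$. Then either $\theta(x)>t$, or $\theta(f^jx)\le t<\theta(f^{j+1}x)$ for some $0\le j<\ell N_t$. In the second case $t-1<\theta(f^jx)\le t$, outside a null set. So the set of such $x$ has measure at most $\mu\{\theta>t\}+\ell N_tq_t$. This tends to $0$ along a subsequence, and $t\le h(N_t)$.
\end{proof}

The next lemma is the standard argument with cones and exterior powers, as in \cite{Kal}.

\begin{Lem}\label{lem-cone}
Let $\chi=(\chi_1\ge\dots\ge\chi_m)$, $\Delta=\diag(e^{\chi_1},\dots,e^{\chi_m})$ and $\varepsilon>0$. There is $\beta>0$ with the following property. If $\|B_i-\Delta O_i\|\le\beta$ for $0\le i<n$, where the $O_i$ are orthogonal and commute with $\Delta$, then
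$$|\kappa(B_{n-1}\cdots B_0)-n\chi|\le\varepsilon n .$$
\end{Lem}

\begin{proof}
Fix $1\le k\le m$. Let $a=e^{\chi_1+\dots+\chi_k}$ be the largest eigenvalue of $\wedge^k\Delta$ and $E$ its eigenspace. Let $a'<a$ be the norm of $\wedge^k\Delta$ on $E^\perp$, with $a'=0$ if $E^\perp=\{0\}$. Each $\wedge^k(\Delta O_i)$ preserves $E$ and $E^\perp$, multiplies lengths in $E$ by $a$, and has norm $a'$ on $E^\perp$.

Let $0<\gamma\le(a-a')/4$. If $\beta$ is small, then $T_i=\wedge^kB_i$ is within $\gamma$ of $\wedge^k(\Delta O_i)$. Write $u=u'+u''\in E\oplus E^\perp$. If $\|u''\|\le\|u'\|$, then
$$\|(T_iu)'\|\ge(a-2\gamma)\|u'\|\ge(a'+2\gamma)\|u'\|\ge\|(T_iu)''\| .$$
Starting with $u\in E$ and iterating, we get
$$(a-2\gamma)^n\le\|T_{n-1}\cdots T_0\|\le(a+\gamma)^n .$$
For small $\gamma$, therefore, $\log\|\wedge^k(B_{n-1}\cdots B_0)\|$ is within $\varepsilon n/2$ of $n(\chi_1+\dots+\chi_k)$. Choose $\beta$ that works for all $k$, and subtract the estimates for consecutive $k$.
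\end{proof}

\begin{Prop}\label{prop-key}
Let $A$ be $\omega$-continuous and assume \eqref{D}. Let $\mu$ be ergodic and $\varepsilon>0$. There are arbitrarily large $n$ for which some $x\in X$ has the following property: every $y$ with
$$d(f^iy,f^ix)\le\rho(\min\{i,n-i\})\qquad(0\le i\le n)$$
satisfies $|\kappa(A(y,n))-n\chi(\mu)|\le\varepsilon n$.
\end{Prop}

\begin{proof}
Take $\Delta$ and $\beta$ from Lemma \ref{lem-cone}, applied to $\chi=\chi(\mu)$ and $\varepsilon/2$. Apply the Oseledets--Pesin reduction with $\eta$ small, and take the polar decomposition of each block. On an invariant set of full measure we obtain
$$\|B(x)-\Delta O(x)\|\le\beta/2,$$
where $O(x)$ is orthogonal and commutes with $\Delta$. Put $\theta=\log\|C\|_\pm$. Since $C(fx)=A(x)C(x)B(x)^{-1}$ and $A^{\pm1},B^{\pm1}$ are bounded, $\theta\circ f\le\theta+c$ a.e.\ for some $c>0$.

The function $g$ is nondecreasing and tends to infinity. Put $h(N)=\frac13\min\{g(N),N\}$. Then $\sum h(N)/N^2=\infty$. This is clear if $g(N)\le N$ for all large $N$. Otherwise, each of the infinitely many $N$ with $g(N)>N$ gives $\sum_{N\le j<2N}h(j)/j^2\ge1/12$.

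Fix $\ell\ge3$ with $(1+4\log K)/\ell\le\varepsilon/2$. By Lemma \ref{lem-exc} there are arbitrarily large $N$, and points $x$ in the invariant set above, such that
$$\theta(f^ix)\le h(N)\qquad\text{for }0\le i\le n:=\ell N .$$
Let $y$ be as in the statement. For $N\le i<n-N$ put $B_i=C(f^{i+1}x)^{-1}A(f^iy)C(f^ix)$. For these $i$ we have $d(f^iy,f^ix)\le\rho(N)$. Hence, if $N$ is large,
\begin{equation}\label{pert}
\|B_i-B(f^ix)\|\le e^{2h(N)}Le^{-g(N)}\le Le^{-g(N)/3}\le\beta/2 .
\end{equation}
So Lemma \ref{lem-cone} applies to the middle product in
$$A(y,n)=A(f^{n-N}y,N)\,C(f^{n-N}x)\,\big(B_{n-N-1}\cdots B_N\big)\,C(f^Nx)^{-1}A(y,N).$$
Together with \eqref{kappa}, it gives
$$|\kappa(A(y,n))-n\chi|\le\tfrac\varepsilon2n+2N|\chi|+2h(N)+2N\log K\le\tfrac\varepsilon2n+(1+4\log K)N\le\varepsilon n.\qedhere$$
\end{proof}

\subsection{Time Windows of a Regular Point}

The following is a consequence of the known fact that a regular sequence of matrices stays subexponentially close to the powers of one matrix; compare \cite{Kai}.

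\begin{Lem}\label{lem-window}
If $\frac1n\kappa(A(y,n))\to\chi$, then $\frac1n\kappa(A(f^{\ell n}y,n))\to\chi$ for every $\ell\in\N$.
\end{Lem}

\begin{proof}
Let $Q$ be the matrix whose columns are the vectors $v_1,\dots,v_m$ given by Oseledets' theorem for the orbit of $y$. Put $\Delta=\diag(e^{\chi_j})$ and $G_n=A(y,n)Q\Delta^{-n}$. The columns of $G_n$ have norm $e^{o(n)}$, and $\log|\det G_n|=o(n)$. Since $\|G_n^{-1}\|\le\|G_n\|^{m-1}/|\det G_n|$, we get $\log\|G_n\|_\pm=o(n)$. Now apply \eqref{kappa} to
$$A(f^{\ell n}y,n)=G_{(\ell+1)n}\,\Delta^n\,G_{\ell n}^{-1}.\qedhere$$
\end{proof}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-diffeo}}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
We use the Baire argument of \cite{T1}, with Proposition \ref{prop-key} in place of the H\"older estimates. For ergodic $\mu$ and $k\in\N$, consider the open set
$$O(\mu,k)=\big\{y:\ |\tfrac1n\kappa(A(y,n))-\chi(\mu)|<\tfrac1k\text{ for some }n\ge k\big\}.$$
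Let $x_0\in X$, $\delta>0$ and $N=N(\delta)$. Take $x$ and $n\ge k$ from Proposition \ref{prop-key} with $\varepsilon=1/(2k)$. Choose $y$ with $d(y,x_0)\le\delta$ that follows $x$ on $[N,N+n]$. By \eqref{kappa},
$$|\kappa(A(y,N+n))-(N+n)\chi(\mu)|\le\frac n{2k}+2N\log K .$$
If $n$ was chosen large, then $y\in O(\mu,k)$. Thus $O(\mu,k)$ is dense.

Choose countably many ergodic measures $\mu_j$ whose spectra are dense in the set of all spectra. The limit points of a sequence form a closed set, so every point of the residual set $\bigcap_{j,k}O(\mu_j,k)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
Let $\mu,\nu$ be ergodic with $\chi(\mu)\ne\chi(\nu)$. By part (1), $\Irr(A,f)$ is residual. Put $Z=\Irr(A,f)\cap U$, fix $s<s'<P(X,\varphi)$ and let $\eta=(s'-s)/2$. It suffices to prove that $M(Z,s,\delta)\ge1$ for all small $\delta$.

\emph{Constants.} Fix $x_0\in U$. Every small $\delta$ has the following three properties.
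\begin{itemize}
\item The closed $\delta$-ball about $x_0$ lies in $U$.
\item $|\varphi(x)-\varphi(y)|\le\eta$ whenever $d(x,y)\le2\delta$.
\item For arbitrarily large $T$ there is a finite set $E$, whose points are at mutual $d_T$-distance greater than $4\delta$, with $W:=\sum_{x\in E}e^{S_T\varphi(x)}\ge e^{s'T}$.
\end{itemize}
Fix such a $\delta$ and let $N=N(\delta)$. Choose such a $T$, and $\ell\in\N$, so large that with $q=T+N$ we have
\begin{equation}\label{const}
\big(1-(1-\tfrac1\ell)\tfrac Tq\big)\big(|s'|+\|\varphi\|_\infty\big)<\eta .
\end{equation}

\emph{Windows and slots.} For $k\ge1$ take $x_k$ and $n_k$ from Proposition \ref{prop-key} with $\varepsilon=1/k$, using $\mu$ for even $k$ and $\nu$ for odd $k$. We may require $n_1\ge N$ and $n_{k+1}\ge3kn_k$. The \emph{windows} $[\ell n_k,(\ell+1)n_k]$ are then at least $N$ apart.

Call $[jq,jq+T-1]$, $j\ge1$, a \emph{free slot} if its distance from every window is at least $N$. Let $r(n)$ be the number of free slots contained in $[0,n)$. The $k$th window excludes at most $(n_k+2N)/q+2$ slots, and it affects $r(n)$ only if $\ell n_k\le n+N$. Since $n_1+\dots+n_{k-1}=o(n_k)$, we obtain $\liminf_n r(n)q/n\ge1-1/\ell$. By \eqref{const}, for all large $n$,
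\begin{equation}\label{free}
0\le(n-r(n)T)\big(|s'|+\|\varphi\|_\infty\big)\le\eta n .
\end{equation}

For each $\xi=(\xi_1,\xi_2,\dots)\in E^{\N}$ choose a point $y(\xi)$ within $\delta$ of $x_0$ that follows $\xi_j$ on the $j$th free slot and $x_k$ on the $k$th window, for all $j$ and $k$. The vectors $\frac1{n_k}\kappa(A(f^{\ell n_k}y(\xi),n_k))$ tend to $\chi(\mu)$ along even $k$ and to $\chi(\nu)$ along odd $k$. By Lemma \ref{lem-window}, $y(\xi)$ is irregular. Hence $y(\xi)\in Z$.

\emph{The covering estimate.} Give $E^\N$ the product measure in which $x\in E$ has weight $e^{S_T\varphi(x)}/W$. Consider a ball $B_n(z,\delta)$ with $n$ large, and let $r=r(n)$. If it contains both $y(\xi)$ and $y(\xi')$, then $d_T(\xi_j,\xi_j')\le4\delta$, and hence $\xi_j=\xi'_j$, for $j\le r$. So the set of $\xi$ with $y(\xi)\in B_n(z,\delta)$, if nonempty, lies in a single cylinder of length $r$. By \eqref{free}, the measure of this cylinder is
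\begin{align*}
W^{-r}\exp\sum_{j\le r}S_T\varphi(\xi_j)&\le\exp\big(-s'rT+S_n\varphi(z)+\eta n+(n-rT)\|\varphi\|_\infty\big)\\
&\le e^{-sn+S_n\varphi(z)} .
\end{align*}
For any cover of $Z$ by such balls, the corresponding cylinders cover $E^\N$. Therefore $M(Z,s,\delta)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-diffeo}]
The map $f|_X$ has specification with rate $e^{-\lambda n}$ for some $\lambda>0$. A Borel field of orthonormal frames turns $Df$ into a matrix cocycle $A$ with $A^{\pm1}$ bounded, to which the two classical results apply. The vectors $\kappa(D_xf^n)$ do not depend on the frames and are continuous in $x$.

Beyond this, the regularity of $A$ was used only in \eqref{pert}. There $f^iy$ is close to $f^ix$ for $N\le i\le n-N$, and we may use at $f^iy$ the frame obtained from that at $f^ix$ by parallel transport. In these frames the two derivatives differ by $O(\max\{\omega(e^{-\lambda N}),e^{-\lambda N}\})$. This replaces $g(N)$ by $\min\{g(N),\lambda N\}$, which still satisfies \eqref{D} by the argument given for $h$. The rest of the proof is unchanged.
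\end{proof}

\subsection{Two Examples}

Both examples are locally constant cocycles over $\{0,1\}^\Z$. We write $k_n=x_0+\dots+x_{n-1}$, with $k_0=0$.

\begin{Ex}\label{ex-LI}
Let $A(x)=\left(\begin{smallmatrix}1&1\\0&2^{-x_0}\end{smallmatrix}\right)$. The two fixed points have spectra $(0,0)$ and $(0,-\log2)$. We have
$$A(x,n)=\begin{pmatrix}1&b_n\\0&2^{-k_n}\end{pmatrix},\qquad b_n=\sum_{j<n}2^{-k_j}\le n .$$
The set where $b_n\to\infty$ is a $G_\delta$. It is dense, since it contains all sequences that end in zeros. On this set $\frac1n\log\|A(x,n)v\|\to0$ for every $v\ne0$. Thus $LI(A,f)$ is meager, although the spectra differ.
\end{Ex}

\begin{Ex}\label{ex-MLI}
Let $A(x)=\diag(1,e^{3x_0-2})$. The fixed points have top exponents $0$ and $1$, and $\log\|A(x,n)\|=\max\{0,3k_n-2n\}$. So each point of $MLI(A,f)$ has $k_n\ge2n/3$ for infinitely many $n$. Counting words with this property shows that $MLI(A,f)$ has Bowen entropy at most $\log3-\frac23\log2<\log2$.
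\end{Ex}

\section{Sharpness of the Condition}

In this section we prove Theorem \ref{thm-sharp}. The plan comes from Bochi \cite{Bo2}: start with a nonuniformly hyperbolic cocycle on a small invariant set, and extend it so as to cancel the growth elsewhere. Cancelling growth by mixing Oseledets directions goes back to Ma\~n\'e and Bochi \cite{Bo1}, and the sign reversals below are in the spirit of Walters' example \cite{Wa}. The example of \cite{Bo2} is over the doubling map, relies on \cite{ABD}, and makes the other exponents small. Here we need them to be exactly zero, with a prescribed modulus, so we give an explicit construction.

Let $X=(\{-1,+1\}\times\{0,1\})^\Z$, with the shift $f$ and the metric of Theorem \ref{thm-sharp}. Given $\delta$, choose $M$ with $\rho(M)\le\delta$. Copying each prescribed orbit on $[a_j-M,b_j+M]$ gives specification with rate $\rho$ and $N(\delta)=2M+1$.

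\subsection{The Subshift}

Since $g$ is nondecreasing and $\sum g(n)/n^2<\infty$, we have $\sum_kg(c5^k)/5^k<\infty$ for every fixed $c\in\N$. By letting $c$ grow slowly enough, we find a nondecreasing sequence of positive integers $c_k\to\infty$ such that
$$\sum_k\frac{g(2R_k)}{5^k}<\infty,\qquad\text{where }R_k=c_k5^k .$$
For $k\ge k_0$, let $t_k$ be the least of the numbers $1,5,5^2,\dots$ that is at least $2g(2R_{k+2})$. For $k<k_0$, let $t_k=0$. We take $k_0$ so large that
\begin{equation}\label{tk}
\sum_kt_k5^{-k}\le\tfrac1{100}.
\end{equation}

Define words $w_k$ of length $5^k$ in the letters $\pm1$ by
$$w_0=(+1),\qquad w_{k+1}=w_k\,w_k'\,w_k'\,w_k'\,w_k',$$
where $w_k'$ is $w_k$ with its first $t_k$ signs reversed. Each $w_k$ is a prefix of the next, so these words define a sequence $(s_p)_{p\ge0}$. A \emph{level-$k$ interval} is a set $[a5^k,(a+1)5^k)\cap\Z$ with $a\ge0$ an integer. We record three facts.

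\begin{itemize}
\item[(F1)] The entries of $w_k$, and those of $w_k'$, have sum at least $0.98\cdot5^k$. Indeed, by induction and \eqref{tk}, the proportion of minus signs is at most $1/100$.
\item[(F2)] If $t_k=5^i$, then $w_k'$ begins with $-w_i$ and ends with $w_i'$. For the second claim, note that each reversal affects only the first fifth of a word, so $w_j'$ ends with $w_{j-1}'$ for every $j\ge1$.
\item[(F3)] On a level-$k$ interval, $s$ reads $\pm w_k$, possibly with the first $5^i$ signs reversed for some $i<k$. This follows by descending induction from a large interval $[0,5^{k'})$, because such a reversal affects only the first of the five subintervals. In particular, the last four fifths of a level-$(k+1)$ interval read $\pm(w_k'w_k'w_k'w_k')$.
\end{itemize}

Let $v(p)$ be the exponent of $5$ in $p$, and put $z_p=(s_p,\,v(p)\bmod 2)$ for $p\ge1$. The second coordinate lets us recognize positions.

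\begin{itemize}
\item[(F4)] If $z_{p+c}=z_{p+c'}$ for $2\cdot5^k$ consecutive values of $p$, then $c\equiv c'\pmod{5^k}$. Otherwise $i=v(c-c')<k$. One of these $p$ has $v(p+c)=i+1$, and then $v(p+c')=i$, a contradiction.
\end{itemize}

Let $\Lambda$ be the set of $x\in X$ all of whose finite subwords occur in $z$. It is closed and invariant, and by (F4) it has no periodic points. By (F3), $z$ reads at most $4(k+1)$ different words on level-$k$ intervals, since $v$ is determined on such an interval except at its first point. So $z$ has at most $16(k+1)^25^k$ subwords of length $5^k$. Hence $\Lambda$ has zero entropy and, being a proper subshift, is nowhere dense.

\subsection{Cancellation on One Interval}

Put $D(h)=\diag(e^h,e^{-h})$. Let $\Rot(\alpha)$ be the rotation by $\alpha$, and let $J=\Rot(\pi/2)$. Then $JD(h)J^{-1}=D(-h)$.

\begin{Lem}\label{lem-cancel}
Let $k\ge k_0$ and $q=5^k$. Let $\sigma_0,\dots,\sigma_{5q-1}$ be the signs that $s$ reads on a level-$(k+1)$ interval. There are $S_p\in SL(2,\R)$ with $\|S_p-\Id\|\le e^{-t_k/2}$ such that
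$$\Pi=D(\sigma_{5q-1})S_{5q-1}\cdots D(\sigma_1)S_1\,D(\sigma_0)S_0$$
is a rotation.
\end{Lem}

\begin{proof}
After conjugating by $J$ if necessary, we may assume by (F3) that the last four fifths of the word read $w_k'w_k'w_k'w_k'$. Put $T=t_k\le q/100$ and $H(p)=\sigma_0+\dots+\sigma_{p-1}$. Let $\Sigma\ge0.98q$ be the sum of the entries of $w_k'$. Then $H(jq)=H(q)+(j-1)\Sigma$ for $1\le j\le5$. By (F1) and (F2),
$$H(jq\pm T)\le H(jq)-T/2\qquad(j=2,3,4).$$
Put $h_j=H(jq)-T/4$.

Let $E_+(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $E_-(b)=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$. Given angles $\alpha_2,\alpha_3,\alpha_4\in[-\frac\pi2,\frac\pi2]$, we have
$$\Rot(\alpha_j)=E_+(a_j)E_-(b_j)E_+(a_j),\qquad a_j=-\tan(\alpha_j/2),\quad b_j=\sin\alpha_j,$$
and $|a_j|,|b_j|\le1$. For $j=2,3,4$ define
\begin{align*}
S_p&=D(H(p)-h_j)\,E_+(a_j)\,D(h_j-H(p))=E_+\big(e^{2(H(p)-h_j)}a_j\big)&&(p=jq\pm T),\\
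S_p&=D(H(p)-h_j)\,E_-(b_j)\,D(h_j-H(p))=E_-\big(e^{-T/2}b_j\big)&&(p=jq).
\end{align*}
Let $S_p=\Id$ for all other $p$. Then $\|S_p-\Id\|\le e^{-T/2}$ for every $p$, and the product telescopes to
$$\Pi=D(\Sigma+T/4)\,\Rot(\alpha_4)\,\big[D(\Sigma)\Rot(\alpha_3)D(\Sigma)\big]\,\Rot(\alpha_2)\,D(h_2).$$

It remains to choose the angles. The number $\tau=\Sigma+T/4-h_2=T/2-H(q)$ satisfies $|\tau|\le q+T/2\le2\Sigma$. As $\alpha_3$ goes from $0$ to $\pi/2$, the logarithm of the norm of the bracket goes continuously from $2\Sigma$ to $0$. Choose $\alpha_3$ for which it equals $|\tau|$. By the singular value decomposition, the bracket is then $OD(\tau)O'$ with $O,O'\in SO(2)$. Choose $\alpha_2,\alpha_4\in[-\frac\pi2,\frac\pi2]$ with $\Rot(\alpha_2)=\pm O'^{-1}$ and $\Rot(\alpha_4)=\pm JO^{-1}$. Then
$$\Pi=\pm D(\Sigma+T/4)\,J\,D(\Sigma+T/4)=\pm J.\qedhere$$
\end{proof}

For each word $\sigma$ as in the lemma, we fix one choice of the matrices $S_p$.

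\subsection{Proof of Theorem \ref{thm-sharp}}

Let $x\in X$ and $k>k_0$. Call an interval $I\subset\Z$ a \emph{$k$-block of $x$} if there is $c\in\Z$ such that $I+c$ is a level-$k$ interval, and $p+c\ge1$ and $x_p=z_{p+c}$ for all $p$ within distance $R_k$ of $I$. Blocks have the following properties.

\begin{itemize}
\item[(B1)] Two blocks that meet are nested. Indeed, let $I,I'$ have levels $k\le k'$, offsets $c,c'$ and a common point $p$. Applying (F4) on $[p-R_k,p+R_k]$ gives $c\equiv c'\pmod{5^k}$. So $I+c'$ is a level-$k$ interval that meets $I'+c'$, and therefore lies in it.
\item[(B2)] For $k>k_0+1$, a $k$-block is a union of five $(k-1)$-blocks.
\item[(B3)] If $x\in\Lambda$, then $0$ lies in a $k$-block for every $k>k_0$. To see this, use an occurrence in $z$ of the word that $x$ reads on $[-2R_k,2R_k]$.
\item[(B4)] Let $x\notin\Lambda$, and choose $M$ such that the word of $x$ on $[-M,M]$ does not occur in $z$. If a $k$-block contains $p$, then $c_k5^k=R_k<|p|+M$. So $p$ lies either in no block or in a unique maximal block. Since $c_k\to\infty$, the length of that block is $o(|p|)$ as $|p|\to\infty$.
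\end{itemize}

\emph{The cocycle.} Let $s(x)$ be the sign in the symbol $x_0$, and put $A_0(x)=D(s(x))$. We define $A$ in three cases.
\begin{itemize}
\item If $x\in\Lambda$, then $A(x)=A_0(x)$.
\item If $0$ lies in no block of $x$, then $A(x)=\Id$.
\item Otherwise $0$ lies in a maximal block $I$, of some level $k+1$. Then $A(x)=A_0(x)S_p$, where $p=-\min I$ and $S_p$ is the matrix that Lemma \ref{lem-cancel} assigns to the signs of $x$ on $I$.
\end{itemize}

\emph{The modulus of continuity.} The coordinates $x_i$ with $|i|\le2R_j$ determine whether $0$ lies in a $j$-block, and if so in which one. By (B2), in the third case the coordinates with $|i|\le2R_{k+2}$ therefore determine $I$, its maximality, and $A(x)$. In that case the choice of $t_k$ gives
\begin{equation}\label{small}
\|A(x)-A_0(x)\|\le e\cdot e^{-t_k/2}\le e\,\omega(\rho(2R_{k+2})).
\end{equation}

Suppose that $A(x)\ne A(y)$, and let $n=\min\{|i|:x_i\ne y_i\}$. Assume first that $n>2R_{k_0+1}$. Then $A_0(x)=A_0(y)$. Neither point is in the second case, since otherwise both would be and $A(x)=A(y)$. If either point is in the third case, with level $k+1$, then $2R_{k+2}\ge n$, since otherwise again $A(x)=A(y)$. By \eqref{small},
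$$\|A(x)-A(y)\|\le2e\,\omega(\rho(n))=2e\,\omega(d(x,y)).$$
For $n\le2R_{k_0+1}$, the same bound holds with another constant, because $A$ is bounded. So $A$ is $\omega$-continuous.

\emph{Points outside $\Lambda$.} Let $x\notin\Lambda$. The blocks of $f^px$ are those of $x$, translated by $-p$. Hence the product of the matrices $A(f^px)$ over a maximal block of $x$ is the rotation $\Pi$ of Lemma \ref{lem-cancel}, and $A(f^px)=\Id$ if $p$ is in no block. So $A(x,n)$ is a product of rotations and of at most two incomplete pieces, which come from the maximal blocks containing $0$ and $n$. By (B4), $\log\|A(x,n)\|=o(|n|)$. This is assertion (2).

\emph{A positive exponent.} Let $x\in X$ satisfy $x_p=z_p$ for $p\ge1$. Any weak$^*$ limit point of $5^{-k}\sum_{p<5^k}\delta_{f^px}$ is invariant and supported on $\Lambda$. By (F1), the integral of $s$ with respect to it is at least $0.98$. The same is then true for some ergodic measure $\mu$ on $\Lambda$. Since $A=D(s)$ on $\Lambda$, we get $\chi_1(\mu)\ge0.98$. This is assertion (1).

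Finally, the fixed points of $f$ lie outside $\Lambda$, so their spectrum is $(0,0)\neq\chi(\mu)$. Since $\det A=1$, assertion (2) gives $\Irr(A,f)\subseteq\Lambda$. \qed

\begin{thebibliography}{99}

\bibitem{ABD} A. Avila, J. Bochi and D. Damanik, \emph{Opening gaps in the spectrum of strictly ergodic Schr\"odinger operators}, J. Eur. Math. Soc. 14 (2012), 61--106.

\bibitem{BLR} L. Backes, B. Rilho Lemos and B. Rocha, \emph{Periodic approximation of Lyapunov exponents for cocycles admitting invariant holonomies}, arXiv:2608.23481.

\bibitem{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge Univ. Press, 2007.

\bibitem{BS} L. Barreira and J. Schmeling, \emph{Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension}, Israel J. Math. 116 (2000), 29--70.

\bibitem{Bo1} J. Bochi, \emph{Genericity of zero Lyapunov exponents}, Ergodic Theory Dynam. Systems 22 (2002), 1667--1696.

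\bibitem{Bo2} J. Bochi, \emph{An isolated Lyapunov exponent}, arXiv:2503.23054.

\bibitem{BPS} J. Bochi, Ya. Pesin and O. Sarig, \emph{Complete regularity of linear cocycles and the Baire category of the set of Lyapunov--Perron regular points}, arXiv:2409.01798.

\bibitem{CV} M. Carvalho and P. Varandas, \emph{Genericity of historic behavior for maps and flows}, arXiv:2107.01200.

\bibitem{CT} A. Chen and X. Tian, \emph{Lyapunov irregular points with distributional chaos}, arXiv:1907.09400.

\bibitem{FV} G. Ferreira and P. Varandas, \emph{Lyapunov non-typical behavior for linear cocycles through the lens of semigroup actions}, arXiv:2106.15676.

\bibitem{Kai} V. Kaimanovich, \emph{Lyapunov exponents, symmetric spaces, and a multiplicative ergodic theorem for semisimple Lie groups}, J. Soviet Math. 47 (1989), 2387--2398.

\bibitem{Kal} B. Kalinin, \emph{Liv\v{s}ic theorem for matrix cocycles}, Ann. of Math. 173 (2011), 1025--1042.

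\bibitem{Pe} Ya. Pesin, \emph{Dimension Theory in Dynamical Systems}, Univ. of Chicago Press, 1997.

\bibitem{Ru} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES 50 (1979), 27--58.

\bibitem{Th} D. Thompson, \emph{The irregular set for maps with the specification property has full topological pressure}, Dyn. Syst. 25 (2010), 25--51.

\bibitem{T1} X. Tian, \emph{Nonexistence of Lyapunov exponents for matrix cocycles}, Ann. Inst. H. Poincar\'e Probab. Statist. 53 (2017), 493--502; arXiv:1505.04477.

\bibitem{T2} X. Tian, \emph{Lyapunov `non-typical' points of matrix cocycles and topological entropy}, arXiv:1505.04345.

\bibitem{Wa} P. Walters, \emph{Unique ergodicity and random matrix products}, in: Lyapunov Exponents, Lecture Notes in Math. 1186, Springer, 1986, 37--55.

\end{thebibliography}

\end{document}
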